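\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tw}{{\rm tw}}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{notn}[thm]{Notation}
\newtheorem{defnotn}[thm]{Definition-Notation}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of Kn\"orrer periodicity]
{An elementary proof of\\ noncommutative Kn\"orrer periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
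We give a short proof of the noncommutative Kn\"orrer Periodicity Theorem of Conner, Kirkman, Moore and Walton. That is, for a normal and regular element $f$ of a graded algebra $A$, we show that Kn\"orrer's functor is a bijection from the isomorphism classes of nontrivial indecomposable twisted matrix factorizations of $f$ to those of $f+uv$. The inverse is read off from a cokernel after one explicit change of basis. The proof rests on the graded Nakayama lemma, and it is valid for every connected graded algebra over every field. When $A$ is left noetherian and AS-regular, the bijection for maximal Cohen-Macaulay modules follows.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\kk$, which is arbitrary unless we say otherwise. By a theorem of Eisenbud \cite{Eisenbud}, the maximal Cohen-Macaulay (MCM) modules over a commutative hypersurface ring $R/(f)$ are the cokernels of the matrix factorizations of $f$. Kn\"orrer's Periodicity Theorem \cite{knor} says that their classification does not change when $f$ is replaced by $f+uv$, for new variables $u$ and $v$. See \cite{Solberg} for characteristic $2$, and \cite{Orlov} for a geometric version.

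In the noncommutative setting, $R$ is replaced by an Artin-Schelter (AS-) regular algebra and $f$ by a normal element. Matrix factorizations are replaced by the {\it twisted matrix factorizations} of Cassidy, Conner, Kirkman and Moore \cite{CCKM} (Definition~\ref{def:TMF}).

\medskip

\noindent\textbf{Notation for the Introduction.} We fix a connected graded $\kk$-algebra $A$ and a normal, regular element $f\in A_d$ with $d>0$. We write $B=A/(f)$, and we define the automorphism $\sigma$ of $A$ by $af=f\sigma(a)$.

\medskip

Conner, Kirkman, Moore and Walton constructed a twisted form $\HH$ of Kn\"orrer's functor (Definition~\ref{def:H}) and proved the following result.

\begin{thm}\cite[Theorem 5.11, Corollary 5.12]{CKMW}\label{thm:CKMW}
Let $\kk$ be algebraically closed of characteristic zero, and let $A$ be left noetherian and AS-regular. Suppose that $d$ is even and that $\sigma$ has a graded square root $\sqrt\sigma$ fixing $f$. Then $\HH$ gives a bijection from the isomorphism classes of nontrivial indecomposable twisted matrix factorizations of $f$ over $A$ to those of $f+uv$ over $A[u;\sqrt\sigma][v;\sqrt\sigma]$. Consequently, the isomorphism classes of indecomposable non-free MCM modules over $B$ are in bijection with those over the second double branched cover
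$$(B^\#)^\#=A[z;\sqrt\sigma][w;\sqrt\sigma]/(f+z^2+w^2).$$
\end{thm}

The proof in \cite{CKMW} adds one square at a time. It uses a skew group ring of the double branched cover $B^\#$, a Krull-Schmidt Theorem, square roots of unipotent automorphisms, and a separate treatment of symmetric and asymmetric factorizations. Mori and Ueyama \cite{MU} strengthened the conclusion to an equivalence of stable categories by adapting the methods of \cite{Yoshino}. He and Ye \cite{HY} treated central quadrics by means of Clifford deformations. Chen and Wu \cite{CW} proved a version for factorizations by projective modules over any ring in which $2$ is invertible, using the double branched cover and equivariantization of triangulated categories.

We go directly from $f+uv$ to $f$ and use none of these tools. Let $P=A[u;\mu][v;\nu]$, where $\mu$ and $\nu$ are commuting graded automorphisms that fix $f$ and have product $\sigma$ (Hypothesis~\ref{hyp}). One may take $\mu=\nu=\sqrt\sigma$ when such a square root exists. Our main step is a normal form for cokernels.

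\begin{thm}[Theorem~\ref{thm:normal}]\label{thm:intronormal}
Let $M$ be the cokernel of a twisted matrix factorization of $f+uv$ over $P$. Then $M$ has graded free $A$-submodules $X$ and $Y$ of finite rank with
$$M=\cdots\oplus v^2Y\oplus vY\oplus Y\oplus X\oplus uX\oplus u^2X\oplus\cdots,
\qquad vX\subseteq Y,\quad uY\subseteq X.$$
The maps $v:X\to Y$ and $-u:Y\to X$ form a twisted matrix factorization of $f$ whose image under $\HH$ has cokernel $M$.
\end{thm}

The proof has two parts. Modulo the augmentation ideal of $A$, the module $M$ becomes a module over the commutative ring $\kk[u,v]/(uv)$. There a basis of the displayed shape is easy to find, and it lifts to an $A$-basis of $M$. The lifted basis determines two overlapping ``halves'' $M^+$ and $M^-$ of $M$, and we put
\begin{equation}\label{eq:XYintro}
X=\{m\in M^-\mid vm\in M^+\},\qquad Y=\{m\in M^+\mid um\in M^-\}.
\end{equation}
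The inclusions $vX\subseteq Y$ and $uY\subseteq X$ are then automatic, because $uv$ acts as $-f$ and so preserves both halves. Together with a comparison of constant terms, this gives the periodicity theorem.

\begin{thm}[Theorem~\ref{thm:KP}, Corollary~\ref{cor:KP}]\label{thm:intromain}
The functor $\HH$ gives a bijection from the isomorphism classes of nontrivial indecomposable twisted matrix factorizations of $f$ over $A$ to those of $f+uv$ over $P$. If $A$ is left noetherian of finite global dimension, then the isomorphism classes of indecomposable non-free MCM modules over $B$ and over $P/(f+uv)$ are in bijection. In particular, Theorem~\ref{thm:CKMW} holds.
\end{thm}

Several ideas here come from earlier work. The closest precedent for Theorem~\ref{thm:intronormal} is Faltings' description of flat families of torsion-free modules on a node, over a commutative complete local base \cite{Faltings}. Bertin and Rosay \cite{BR} related that description to Kn\"orrer periodicity through the versal deformations of the matrix factorizations of $uv$. The view of $M$ as a family of $\kk[u,v]/(uv)$-modules is therefore not new. Our contribution is the construction \eqref{eq:XYintro}, which yields the factorization in one step and needs neither deformation theory nor commutativity. The use of two automorphisms $\mu,\nu$ is taken from \cite[Section~3]{MU}. The comparison of constant terms is a familiar device for tensor products of matrix factorizations; see, for example, \cite[Section~3]{ST}.

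\medskip

Sections~\ref{sec:back} and~\ref{sec:TMF} contain standard material, which we include with proofs. The normal form is obtained in Section~\ref{sec:cover}, and periodicity is deduced in Section~\ref{sec:KP}. Section~\ref{sec:further}, which is not needed for Theorem~\ref{thm:intromain}, treats stable categories and an example.

\section{Background material}\label{sec:back}

We first fix conventions on graded modules. Let $R$ be a connected graded $\kk$-algebra, so that $R=\kk\oplus R_+$ with $R_+=\bigoplus_{i>0}R_i$. All modules are left modules, $\mathbb Z$-graded and bounded below. Homomorphisms have degree $0$, and bases consist of homogeneous elements. A homomorphism of free modules is {\it minimal} if it is zero modulo $R_+$.

\begin{lemma}[Nakayama]\label{lem:nak}
If $\Tor_1^R(\kk,M)=0$, then every family of homogeneous elements of $M$ that maps to a $\kk$-basis of $M/R_+M$ is an $R$-basis of $M$. In particular, projective modules are free, and a homomorphism of free modules that is bijective modulo $R_+$ is bijective.
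\end{lemma}

\begin{proof}
A module $N$ with $N=R_+N$ is zero, as one sees in its lowest degree. The family defines a map from a free module to $M$ that is bijective modulo $R_+$. Its cokernel satisfies $N=R_+N$, so the map is onto. Since $\Tor_1^R(\kk,M)=0$, its kernel also satisfies $N=R_+N$.
\end{proof}

\begin{notn}[${}^\rho(-)$, $\sigma$, ${}^\tw(-)$, $\lambda_f$]\label{not:tw}
For a graded automorphism $\rho$ of $R$, let ${}^\rho M$ be $M$ with the action $r\cdot m=\rho(r)m$. The shift $M[n]$ is given by $M[n]_j=M_{n+j}$. These operations are invertible and do not change which linear maps are homomorphisms, so we use one letter for a map and all of its twists and shifts.

Let $f\in R_d$ be normal and regular, with $d>0$, and define $\sigma$ by $rf=f\sigma(r)$. Note that $\sigma(f)=f$. We put ${}^\tw M={}^\sigma M[-d]$. Multiplication by $f$ is then a homomorphism $\lambda_f:{}^\tw M\to M$.
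\end{notn}

\begin{defn}
A finitely generated module $M$ over a left noetherian graded algebra $S$ is {\it maximal Cohen-Macaulay (MCM)} if $\Ext^i_S(M,S)=0$ for all $i>0$.
\end{defn}

This is the definition used in \cite{CKMW}. An AS-regular algebra is by definition connected graded and of finite global dimension, and we need nothing else about such algebras.

\section{On twisted matrix factorizations}\label{sec:TMF}

In this section we recall how a factorization is related to its cokernel. The results go back to \cite{Eisenbud} and, in the twisted case, to \cite{CCKM}. Let $R$ and $f$ be as in Notation~\ref{not:tw}.

\begin{defn}[$TMF_R(f)$]\label{def:TMF}
\leavevmode
\begin{enumerate}
\item A {\it twisted matrix factorization} of $f$ consists of free $R$-modules $F,G$ of finite rank and homomorphisms $\varphi:F\to G$ and $\psi:{}^\tw G\to F$ with $\varphi\psi=\lambda_f$ and $\psi\varphi=\lambda_f$. Its {\it cokernel} is the $R/(f)$-module $\coker\varphi$.
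\item A {\it morphism} $(\varphi,\psi)\to(\varphi',\psi')$ consists of homomorphisms $\alpha:F\to F'$ and $\beta:G\to G'$ with $\beta\varphi=\varphi'\alpha$. This defines an additive category $TMF_R(f)$.
\item A factorization is {\it trivial} if $\varphi$ or $\psi$ is bijective, that is, if it is isomorphic to one of the form $(1,\lambda_f)$ or $(\lambda_f,1)$. It is {\it reduced} if it has no nonzero trivial direct summand.
\end{enumerate}
\end{defn}

Since $f$ is regular, $\varphi$ is injective and $\psi=\varphi^{-1}\lambda_f$. It follows that morphisms also commute with the second maps, and that a direct sum decomposition of $\varphi$ is a decomposition of $(\varphi,\psi)$. An indecomposable factorization is nontrivial exactly when it is reduced.

\begin{lemma}\label{lem:min}
Let $(\varphi,\psi),(\varphi',\psi')\in TMF_R(f)$.
\begin{enumerate}
\item[\textnormal{(1)}] $(\varphi,\psi)$ is reduced if and only if $\varphi$ and $\psi$ are both minimal.
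\item[\textnormal{(2)}] If $\varphi$ is minimal and $\coker\varphi'\cong\coker\varphi$, then $(\varphi',\psi')\cong(\varphi,\psi)\oplus(1_E,\lambda_f)$ for some free module $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero trivial summand prevents $\varphi$ or $\psi$ from being minimal. Conversely, suppose that $\varphi(x)\notin R_+G$ for some homogeneous $x\in F$. By Lemma~\ref{lem:nak}, $\varphi(x)$ belongs to a basis of $G$, so $G=R\varphi(x)\oplus G'$. Then $F=Rx\oplus\varphi^{-1}(G')$, and the isomorphism $Rx\to R\varphi(x)$ gives a trivial summand. If $\psi$ is not minimal, apply this argument to the factorization $(\psi,\varphi)$.

(2) Lift an isomorphism of cokernels and its inverse to chain maps $a:\varphi\to\varphi'$ and $b:\varphi'\to\varphi$ of two-term free resolutions. Then $ba-1=(s\varphi,\varphi s)$ for some $s:G\to F$, and this is zero modulo $R_+$. So $ba$ is invertible by Lemma~\ref{lem:nak}, and $\varphi'\cong\varphi\oplus\ker b$. The complex $\ker b$ is exact and has two projective terms, so it is isomorphic to some $1_E$.
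\end{proof}

The next lemma serves only to translate results on factorizations into results on modules.

\begin{lemma}\label{lem:MCM}
Let $R$ be left noetherian of finite global dimension, and put $S=R/(f)$. The MCM $S$-modules are exactly the cokernels of the objects of $TMF_R(f)$. Taking cokernels is a bijection from the isomorphism classes of nontrivial indecomposable factorizations to those of indecomposable non-free MCM $S$-modules.
\end{lemma}

\begin{proof}
The sequence $0\to Rf\to R\to S\to0$ shows that the left $S$-module $\Ext^q_R(S,R)$ is free of rank one for $q=1$ and is zero otherwise. Let $M\ne0$ be a finitely generated $S$-module. The change-of-rings spectral sequence then gives $\Ext^i_S(M,S)\cong\Ext^{i+1}_R(M,R)$, up to shift. The projective dimension of $M$ over $R$ is finite, so it equals the largest $i$ with $\Ext_R^i(M,R)\neq0$. Hence $M$ is MCM if and only if it has a resolution $0\to F\xrightarrow{\varphi}G\to M\to0$ by free $R$-modules of finite rank. In that case $fG\subseteq\varphi(F)$, and $(\varphi,\varphi^{-1}\lambda_f)$ is a factorization.

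We may choose $\varphi$ minimal, and it is then unique up to isomorphism by Lemma~\ref{lem:min}(2). So MCM modules correspond to factorizations with minimal first map, compatibly with direct sums. The trivial indecomposables among these factorizations are the $(\lambda_f,1)$ of rank one, and they correspond to the shifts of $S$.
\end{proof}

\section{Modules over the second double branched cover}\label{sec:cover}

Here we define Kn\"orrer's functor and prove the normal form, Theorem~\ref{thm:normal}. From now on, $A$ is any connected graded $\kk$-algebra, $\fm=A_+$, and $f\in A_d$ and $\sigma$ are as in Notation~\ref{not:tw}.

\begin{hypothesis}[$\mu$, $\nu$, $u$, $v$]\label{hyp}
We are given graded automorphisms $\mu,\nu$ of $A$ with
$$\mu\nu=\nu\mu=\sigma\qquad\text{and}\qquad\mu(f)=\nu(f)=f,$$
and variables $u,v$ of positive degrees with $\deg u+\deg v=d$.
\end{hypothesis}

The setting of \cite{CKMW} is $\mu=\nu=\sqrt\sigma$ and $\deg u=\deg v=d/2$. The choice $\mu=\sigma$, $\nu={\rm id}$ is available whenever $d\geq2$.

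\begin{defnotn}[$P$, $g$, $S$, ${}^u(-)$, ${}^v(-)$, $\ol{\ast}$]
Let $P=A[u;\mu][v;\nu]$. Thus $P$ is free over $A$, on either side, on the monomials $u^iv^j$, and
$$au=u\mu(a),\qquad av=v\nu(a),\qquad uv=vu\qquad(a\in A).$$
We extend $\mu,\nu,\sigma$ to $P$ by letting them fix $u$ and $v$. The element $g=f+uv$ satisfies $pg=g\sigma(p)$ for all $p\in P$, and it is regular because its leading term in $u,v$ is. Put $S=P/(g)$.

For a module $M$ over $A$ or $P$, put
$${}^uM={}^\mu M[-\deg u],\qquad {}^vM={}^\nu M[-\deg v],\qquad \ol M=M/\fm M.$$
Then ${}^u({}^vM)={}^v({}^uM)={}^\tw M$. If $M$ is a $P$-module, then $u:{}^uM\to M$ and $v:{}^vM\to M$ are homomorphisms, and $\ol M$ is a module over the commutative polynomial ring $P/\fm P=\kk[u,v]$.
\end{defnotn}

It is convenient to set $X={}^uF$ and $Y={}^\tw G$ in Definition~\ref{def:TMF}. An object of $TMF_A(f)$ is then the same thing as a pair of free $A$-modules $X,Y$ of finite rank with homomorphisms
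$$\varphi:{}^vX\to Y,\qquad\psi:{}^uY\to X$$
whose two composites are multiplication by $f$. Write $\wh X=P\otimes_AX=\bigoplus_{i,j}u^iv^j\otimes X$. Extension of scalars commutes with twisting, and we extend $\varphi$ and $\psi$ coefficientwise, so that they commute with $u$ and $v$.

\begin{defn}[$\HH$, $\KK$]\label{def:H}
For $T=(\varphi,\psi)\in TMF_A(f)$, let $\HH(T)=(\Phi_T,\Psi_T)$, where the following matrices act on columns:
\begin{align*}
\Phi_T&=\begin{pmatrix}\varphi&u\\-v&\psi\end{pmatrix}:\ {}^v\wh X\oplus{}^u\wh Y\to\wh Y\oplus\wh X,\\
\Psi_T&=\begin{pmatrix}\psi&-u\\v&\varphi\end{pmatrix}:\ {}^\tw\wh Y\oplus{}^\tw\wh X\to{}^v\wh X\oplus{}^u\wh Y.
\end{align*}
Both products equal $\lambda_g$. With $\HH(\alpha,\beta)=(\alpha\oplus\beta,\ \beta\oplus\alpha)$, we obtain an additive functor $\HH:TMF_A(f)\to TMF_P(g)$. We put $\KK(T)=\coker\Phi_T$.
\end{defn}

For $\mu=\nu=\sqrt\sigma$ this is \cite[Definition~5.9]{CKMW}, where the rows of each matrix are indexed by the summands of its source. The columns of $\Phi_T$ show that the $S$-module $\KK(T)$ is generated over $P$ by the $A$-modules $X$ and $Y$, subject to the relations
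\begin{equation}\label{eq:rel}
vx=\varphi(x),\qquad uy=-\psi(y)\qquad(x\in X,\ y\in Y).
\end{equation}

We will show that the cokernel of every factorization of $g$ has such a presentation. We begin by finding a basis.

\begin{lemma}\label{lem:basis}
Let $M$ be the cokernel of $(\Phi,\Psi)\in TMF_P(g)$, and let $L$ be the kernel of $v$ on $\ol M$.
\begin{enumerate}
\item[\textnormal{(1)}] $M$ is a free $A$-module.
\item[\textnormal{(2)}] $L$ is free of finite rank over $\kk[u]$, and $\ol M/L$ is free of finite rank over $\kk[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\Phi$ is a free resolution of $M$ over $P$, and hence also over $A$. Modulo $\fm$ we have $\ol\Psi\,\ol\Phi=uv$ on a free $\kk[u,v]$-module, so $\ol\Phi$ is injective. Thus $\Tor_1^A(\kk,M)=0$, and Lemma~\ref{lem:nak} applies.

(2) The finitely generated $\kk[u,v]$-module $\ol M$ is killed by $uv$. It has the two-term free resolution $\ol\Phi$, so $\Tor_2^{\kk[u,v]}(\kk,\ol M)=0$. By the Koszul complex, this says that no nonzero element of $\ol M$ is killed by both $u$ and $v$. Hence $u$ is injective on $L$. Also $v$ is injective on $\ol M/L$: if $vm\in L$, then $vm$ is killed by $u$ and by $v$, so $vm=0$. Since $v$ kills $L$ and $u$ kills $\ol M/L$, these are finitely generated torsion-free graded modules over $\kk[u]$ and $\kk[v]$, respectively.
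\end{proof}

Call a pair of finite families $(x_j)$, $(y_k)$ of homogeneous elements of $M$ {\it adapted} if the $x_j$ map to a $\kk[u]$-basis of $L$ and the $y_k$ map to a $\kk[v]$-basis of $\ol M/L$. Adapted families exist by Lemma~\ref{lem:basis}(2). For any such families the elements $u^ix_j$ and $v^iy_k$ map to a $\kk$-basis of $\ol M$. So by Lemmas~\ref{lem:basis}(1) and~\ref{lem:nak},
\begin{equation}\label{eq:basis}
\text{the elements $u^ix_j$ and $v^iy_k$ $(i\geq0)$ form an $A$-basis of $M$.}
\end{equation}

\begin{thm}\label{thm:normal}
Let $M$ be the cokernel of an object of $TMF_P(g)$. Then $M$ has adapted families whose $A$-spans $X$ and $Y$ satisfy $vX\subseteq Y$ and $uY\subseteq X$. Moreover, $T=(v|_X,-u|_Y)$ lies in $TMF_A(f)$, and $M\cong\KK(T)$.
\end{thm}

\begin{proof}
Start with any adapted families $(x_j)$, $(y_k)$. Let $U$ be the $A$-span of all the $u^ix_j$, let $V$ be the $A$-span of all the $v^iy_k$, and put
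$$M^+=U\oplus\bigoplus_kAy_k,\qquad M^-=V\oplus\bigoplus_jAx_j.$$
By \eqref{eq:basis}, $u$ is injective on $U$, $v$ is injective on $V$, and
\begin{equation}\label{eq:halves}
M=M^+\oplus vV=M^-\oplus uU
\end{equation}
as $A$-modules. Define graded $A$-submodules
$$X=\{m\in M^-\mid vm\in M^+\},\qquad Y=\{m\in M^+\mid um\in M^-\}.$$
If $m\in X$, then $vm\in M^+$ and $u(vm)=-fm\in M^-$. Hence $vX\subseteq Y$. In the same way, $uY\subseteq X$.

Next we find bases of $X$ and $Y$. By \eqref{eq:halves}, there are $p_j\in V$ and $q_k\in U$, of the same degrees as $x_j$ and $y_k$, such that
$$x_j':=x_j-p_j\in X\qquad\text{and}\qquad y_k':=y_k-q_k\in Y.$$
Namely, $vp_j$ is the component of $vx_j$ in $vV$, and $uq_k$ is the component of $uy_k$ in $uU$. We have $M^-=V\oplus\bigoplus_jAx_j'$. We also have $X\cap V=0$, by \eqref{eq:halves} and the injectivity of $v$ on $V$. So the $x'_j$ form a basis of $X$. Likewise the $y_k'$ form a basis of $Y$.

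The new families are again adapted. Indeed, the image of $U$ in $\ol M$ is $L$, so $y_k'$ and $y_k$ have the same image in $\ol M/L$. Also $vx_j\in\fm M$, so its component $vp_j$ lies in $\fm M$, which means that $\ol{p_j}\in L$. The image of $V$ in $\ol M$ meets $L$ in zero, so $\ol{p_j}=0$. Thus $x'_j$ and $x_j$ have the same image in $\ol M$.

Finally, $T$ is a factorization of $f$ because $-uv$ acts on $M$ as $f$. The relations \eqref{eq:rel} hold in $M$, so the inclusions of $X$ and $Y$ induce a homomorphism $\KK(T)\to M$. In $\KK(T)$, the $A$-submodule $\sum_iu^iX+\sum_iv^iY$ is stable under $u$ and $v$, by \eqref{eq:rel} and the identity $uv=-f$. So $\KK(T)$ is spanned over $A$ by the elements $u^ix_j'$ and $v^iy_k'$. By \eqref{eq:basis} these map to an $A$-basis of $M$, and therefore $\KK(T)\to M$ is an isomorphism.
\end{proof}

\section{Noncommutative Kn\"orrer periodicity}\label{sec:KP}

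We can now prove the main theorem. The notation is that of Section~\ref{sec:cover}.

\begin{thm}\label{thm:KP}
The functor $\HH$ gives a bijection from the isomorphism classes of reduced objects of $TMF_A(f)$ to those of $TMF_P(f+uv)$. It restricts to a bijection between the classes of nontrivial indecomposable objects.
\end{thm}

\begin{proof}
Let $T=(\varphi,\psi)\in TMF_A(f)$. Modulo $P_+$, each of $\Phi_T$ and $\Psi_T$ is the direct sum of the reductions of $\varphi$ and $\psi$. So Lemma~\ref{lem:min}(1) gives
\begin{equation}\label{eq:red}
T\text{ is reduced}\iff\Phi_T\text{ is minimal}\iff\Psi_T\text{ is minimal}.
\end{equation}
In particular, $\HH$ takes reduced factorizations to reduced factorizations.

\smallskip

{\it Surjectivity.} Let $(\Phi,\Psi)\in TMF_P(g)$ be reduced. By Theorem~\ref{thm:normal}, $\coker\Phi\cong\KK(T)$ for some $T$. By Lemma~\ref{lem:min}(2),
$$\HH(T)\cong(\Phi,\Psi)\oplus(1_E,\lambda_g)$$
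for some free module $E$. The maps $\Psi$ and $\lambda_g$ are minimal, so $\Psi_T$ is minimal. By \eqref{eq:red}, $T$ is reduced and $\Phi_T$ is minimal, which forces $E=0$.

\smallskip

{\it Injectivity.} Let $T=(\varphi,\psi)$ and $T'=(\varphi',\psi')$ be reduced, and let $(\alpha,\beta):\HH(T)\to\HH(T')$ be an isomorphism. Write $\alpha=(\alpha_{ij})$ and $\beta=(\beta_{ij})$ as $2\times2$ block matrices. The diagonal entries of $\beta\Phi_T=\Phi_{T'}\alpha$ read
\begin{equation}\label{eq:diag}
\beta_{11}\varphi-v\beta_{12}=\varphi'\alpha_{11}+u\alpha_{21},\qquad
u\beta_{21}+\beta_{22}\psi=-v\alpha_{12}+\psi'\alpha_{22}.
\end{equation}
Modulo $\fm$ the maps $\varphi,\psi,\varphi',\psi'$ vanish, and we are left with the equations
$$-v\ol\beta_{12}=u\ol\alpha_{21},\qquad u\ol\beta_{21}=-v\ol\alpha_{12}$$
between matrices over $\kk[u,v]$. These four matrices therefore have zero constant term. So the isomorphisms $\alpha$ and $\beta$ are block diagonal modulo $P_+$. By Lemma~\ref{lem:nak}, $\alpha_{11}$ and $\beta_{11}$ are isomorphisms. Modulo $(u,v)$, the first equation in \eqref{eq:diag} becomes $\beta_{11}\varphi=\varphi'\alpha_{11}$, so they induce an isomorphism $T\cong T'$.

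\smallskip

Reduced factorizations are closed under direct sums and summands by Lemma~\ref{lem:min}(1), and the bijection just obtained respects direct sums. It therefore matches the indecomposable reduced factorizations on the two sides. These are the nontrivial indecomposables.
\end{proof}

\begin{cor}\label{cor:KP}
If $A$ is left noetherian of finite global dimension, then the isomorphism classes of indecomposable non-free MCM modules over $B=A/(f)$ and over $S=P/(f+uv)$ are in bijection. In the setting of Theorem~\ref{thm:CKMW} we have $S\cong(B^\#)^\#$.
\end{cor}

\begin{proof}
A skew polynomial ring $R[x;\rho]$, with $\rho$ an automorphism, is left noetherian of finite global dimension whenever $R$ is \cite[Theorems~1.2.9 and~7.5.3]{MR}. So Lemma~\ref{lem:MCM} applies to both $A$ and $P$, and the first claim follows from Theorem~\ref{thm:KP}. For the second, substitute $u=z+\sqrt{-1}\,w$ and $v=z-\sqrt{-1}\,w$.
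\end{proof}

This completes the proofs of Theorems~\ref{thm:CKMW} and~\ref{thm:intromain}.

\section{Stable categories and noncommutative Kleinian singularities}\label{sec:further}

We close with two further uses of the presentation \eqref{eq:rel}.

\subsection{Stable categories}
Let $\underline{TMF}_A(f)$ be the quotient of $TMF_A(f)$ by the morphisms that factor through finite direct sums of trivial factorizations. Let $\underline{MCM}(S)$ be the quotient of the category of MCM $S$-modules by the maps that factor through free modules. The next result is periodicity in the categorical form that Mori and Ueyama \cite{MU} obtained for $A$ noetherian AS-regular and $\mu=\nu$.

\begin{prop}
If $A$ is left noetherian of finite global dimension, then $\KK$ induces an equivalence $\underline{TMF}_A(f)\to\underline{MCM}(S)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:MCM} and Theorem~\ref{thm:normal}, the modules $\KK(T)$ are, up to isomorphism, exactly the MCM $S$-modules. If $\varphi$ is bijective, then the first relations in \eqref{eq:rel} eliminate $Y$ and the others become $gx=0$. So $\KK(\varphi,\psi)\cong S\otimes_AX$ is free. The same holds with $Y$ in place of $X$ if $\psi$ is bijective. Thus the induced functor is defined and essentially surjective. Every factorization is a direct sum of a reduced one and trivial ones, so it remains to check full faithfulness on reduced factorizations $T$ and $T'$.

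Give $P$ a second grading, by {\it weight}, in which $A$, $u$, $v$ have weights $0$, $1$, $-1$. The relations \eqref{eq:rel} are homogeneous if $X$ and $Y$ have weights $0$ and $-1$. Since $T$ is reduced, they give $\ol{\KK(T)}=(\kk[u]\otimes\ol X)\oplus(\kk[v]\otimes\ol Y)$. So bases of $X$ and $Y$ are adapted, and by \eqref{eq:basis} the weight spaces of $\KK(T)$ are the free $A$-modules
$$\dots,\ v^2Y,\ vY,\ Y,\ X,\ uX,\ u^2X,\ \dots.$$
Similarly $S$ has $A$-basis $1,u^i,v^i$ $(i\ge1)$. So for a free $A$-module $E$ of finite rank, placed in weight $0$, the weight spaces of $S\otimes_AE$ are $\dots,vE,E,uE,\dots$. For a module $M$ of either kind, the maps $v$ and $-u$ between the spaces of weights $n$ and $n-1$ form a factorization $T_n(M)$ of $f$. We have $T_0(\KK(T))=T$. In every other case one of the two maps is bijective, so $T_n(M)$ is trivial.

A homomorphism $h$ between such modules is a finite sum of homomorphisms $h_n$ that raise weight by $n$. If $h:\KK(T)\to M$, then $h_n$ restricts to a morphism $\theta_n:T\to T_n(M)$. By checking on $X$ and $Y$, we see that $h_n$ is $\KK(\theta_n)$ followed by the map $\KK(T_n(M))\to M$ induced by the inclusions. For $M=\KK(T')$, it follows that $h-\KK(\theta_0)$ factors through a free module. So the functor is full.

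Now let $\theta:T\to T'$, and suppose that $\KK(\theta)=h'h$ factors through a free module $M$, which we may take to have finite rank. Since $\KK(\theta)$ preserves weight, $\KK(\theta)=\sum_nh'_{-n}h_n$. Restricting to weights $0$ and $-1$ writes $\theta$ as a finite sum of composites $T\to T_n(M)\to T'$. So the functor is faithful.
\end{proof}

\subsection{An example}
Let $A=\kk[t]$ with $\deg t=2$, let $f=t^n$ with $n\geq2$, and let $\zeta\in\kk$ satisfy $\zeta^n=1$. Take $\mu(t)=\zeta t$, $\nu(t)=\zeta^{-1}t$ and $\deg u=\deg v=n$. Then
$$S=\kk\langle t,u,v\rangle/(tu-\zeta ut,\ \ vt-\zeta tv,\ \ uv-vu,\ \ t^n+uv).$$
For $\zeta=1$ this is the Kleinian singularity of type $A_{n-1}$. For $\zeta=q^n$ with $q^{n^2}=1$ it is, after rescaling $v$, the noncommutative Kleinian singularity in case ({\tt g}) of \cite[Table~1]{CKMW}.

The indecomposable non-free MCM modules over $\kk[t]/(t^n)$ are the shifts of $\kk[t]/(t^j)$ for $0<j<n$, and they correspond to the factorizations $(t^j,t^{n-j})$. We apply Corollary~\ref{cor:KP} and \eqref{eq:rel}, keeping in mind that $X$ is twisted by $\mu$. Over any field, $S$ thus has exactly $n-1$ indecomposable non-free MCM modules up to isomorphism and shift. The $j$th has generators $x,y$ with $\deg y-\deg x=n-2j$, and relations
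$$vx=t^jy,\qquad uy=-\zeta^jt^{n-j}x.$$

\end{document}
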